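# Ringdown modulation of acceleration radiation in the Kerr background: a gauge-invariant law in terms of the gravitational waveform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute how ringdown changes the detailed balance of a two-level atom that falls through the horizon of a subextremal Kerr black hole while coupled to an outgoing mode. The perturbation is any finite sum of quasinormal modes, other than algebraically special ones, and no adiabatic approximation is made. We integrate the time delay along outgoing principal null rays in closed form. Its part that is not smooth at the horizon is gauge invariant and is fixed by the strain at null infinity. The resulting correction to the absorption-to-emission exponent has an explicit coefficient and depends on the atomic gap as $\omega_A^{-i(\omega-m\Omega_H)/\kappa}$. It is therefore log-periodic in the gap, and for modes with damping rate below $\kappa$ it dominates the other finite-gap corrections. In Schwarzschild the delay obeys $[D^2(D^2+2)-12M\partial_u]w=2D^AD^BC_{AB}$, where $C_{AB}$ is the Bondi shear. In that case we also prove that the law holds at high frequency for the four-dimensional Klein–Gordon mode, with backscattering included.

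## I. Introduction

An atom falling through a horizon can be excited either by absorbing an outgoing quantum or by emitting one. Scully and collaborators [1] showed that, for a large atomic gap, the two probabilities stand in the ratio $e^{2\pi\nu/\kappa}$. Here $\nu$ is the mode frequency and $\kappa$ the surface gravity. For a rotating hole, $\nu$ is replaced by the corotating frequency [2]. Finite-gap corrections on static backgrounds were studied recently in Refs. [3,4].

A newly formed black hole rings, so one may ask what happens to this ratio during ringdown. Pantig [5] posed the question and found a damped oscillation of the exponent. That work treats the axisymmetric even-parity quadrupole of Schwarzschild, a detector on the axis, and an adiabatic transit. Its amplitude contains a detector-dependent prefactor and a radial coefficient that depends on a gauge calibration at the cavity. To our knowledge it is the only treatment of the problem.

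Here we determine the modulation from the gravitational waveform. For one quasinormal mode (QNM) of complex frequency $\omega$ and azimuthal number $m$, the result has the form

$$
\ln\frac{P_{\rm abs}}{P_{\rm exc}}=2\pi\sigma-2\varepsilon\nu\,{\rm Re}\!\left[Z\,G_\sigma(p)\left(\frac{\kappa}{\omega_A}\right)^{p}\right]+O(\omega_A^{-1}),\qquad p=\frac{i(\omega-m\Omega_H)}{\kappa}.
$$

The first term is the stationary exponent, $\omega_A$ is the gap, and $\varepsilon$ tracks the ringdown amplitude. The function $G_\sigma$ is a combination of gamma functions, and $Z$ is an explicit multiple of the strain amplitude at infinity.

This goes beyond Ref. [5] in four ways.

1. It covers all subextremal spins, all multipoles, both parities, and detectors off the axis.
2. It is gauge invariant, and its coefficient is independent of the switching function.
3. It is not adiabatic. For the fundamental Schwarzschild mode, the leading adiabatic approximation underestimates the high-frequency amplitude by a factor of about 11.
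4. For Schwarzschild it is proved for the wave equation as well as for an eikonal model.

The observable is a single-mode detector response, as in Refs. [1,5]. We make no statement about the Hawking flux.

Several earlier ideas enter. We use radiation-gauge metric reconstruction [6,7] and the Teukolsky–Starobinsky identity [8]. The gamma-function evaluation of the amplitudes is standard [1–3]. In flat space, the effect of a localized gravitational-wave source on light is known to reduce to endpoint terms [9], and light-cone cuts of null infinity are known to obey a fourth-order equation sourced by the shear [10]. Our Schwarzschild delay equation is a black-hole counterpart of the latter. Photon propagation through a ringing geometry has been studied for lensing and polarization [11]. We have not found the closed delay formula below in that literature.

Section II sets up the problem. Section III derives the phase of the mode and evaluates the probability integrals. Section IV states the main results, and Sec. V gives their limits of validity. The reconstruction and the wave-equation proof are in Appendices A and B. We use $G=c=\hbar=1$ and signature $(-+++)$.

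## II. Background and Setup

### A. Kerr baseline and the outgoing mode

Let $0\le a<M$, and define

$$
\Delta=r^2-2Mr+a^2,\qquad \zeta=r-ia\cos\theta,\qquad \kappa=\frac{r_+-M}{r_+^2+a^2},\qquad \Omega_H=\frac{a}{r_+^2+a^2},
$$

where $r_+$ is the outer root of $\Delta$. We use outgoing Kerr coordinates $(u,r,\theta,\phi)$. The coordinates regular at the future horizon are $v=u+2r_*$ and $\tilde\phi=\phi+2r_\#$, with $dr_*=(r^2+a^2)dr/\Delta$ and $dr_\#=a\,dr/\Delta$. The Kinnersley tetrad is

$$
l=\partial_r,\qquad n=\frac{(r^2+a^2)\partial_u+a\partial_\phi-\tfrac12\Delta\partial_r}{|\zeta|^2},\qquad m^a\partial_a=\frac{ia\sin\theta\,\partial_u+\partial_\theta+i\csc\theta\,\partial_\phi}{\sqrt2\,\bar\zeta},
\tag{2.1}
$$

and $l_a\,dx^a=-(du-a\sin^2\theta\,d\phi)$. The vectors $\Delta\,l$ and $n/\Delta$ are regular at the future horizon.

As in Refs. [1,5], we first model the selected mode by a pure phase, $\varphi=e^{-i\nu S}$, where $S$ solves the eikonal equation. Section IV C removes this approximation for $a=0$.

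Fix a latitude $\theta_0$ and put $b=a\sin^2\theta_0$. The background phase is

$$
S_0=u-b\phi\mp i\int_{\theta_0}^{\theta}(a\sin\theta'-b\csc\theta')\,d\theta' .
\tag{2.2}
$$

It is annihilated by $l$ and by one of $m^a,\bar m^a$, so it solves the eikonal equation exactly. For $a=0$ it is simply $u$. For $a\neq0$ and $\theta_0\ne\pi/2$, one choice of sign gives a beam concentrated on the cone $\theta=\theta_0$, with azimuthal number $m_0=\nu b$. We use only two properties: on this cone $S_0$ is real, and $\nabla_aS_0=-l_a$. Define

$$
\sigma=\frac{\nu-m_0\Omega_H}{\kappa}=\frac{\nu(1-b\Omega_H)}{\kappa}>0 .
\tag{2.3}
$$

### B. Ringdown geometry

The metric is $g_{ab}+\varepsilon h_{ab}$, where $h_{ab}$ is a finite sum of vacuum QNMs. We label it by its strain at future null infinity,

$$
H\equiv\lim_{r\to\infty}r\,h_{ab}m^am^b=\lim_{r\to\infty}r(h_++ih_\times)=\sum_jA_j\,T_0^{(j)}(\theta)\,e^{im_j\phi-i\omega_ju}.
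\tag{2.4}
$$

Here $\omega=\omega_R-i\omega_I$ with $\omega_I>0$, and $T_0$ is a spheroidal harmonic of spin weight $+2$. The amplitudes $A_j$ are arbitrary complex numbers. Both mirror families $(\omega,m)$ and $(-\bar\omega,-m)$ may occur, so both parities are included. We drop the index $j$ when discussing one mode.

Let $\lambda$ be Teukolsky's separation constant for spin $-2$, which equals $(\ell-1)(\ell+2)$ when $a=0$. Set

$$
\begin{gathered}
L_s=\partial_\theta+m\csc\theta-a\omega\sin\theta+s\cot\theta,\qquad T_1=L_2T_0,\qquad T_2=L_1T_1,\\
\mathcal D=\lambda(\lambda+2),\qquad y=a\omega(a\omega-m),\qquad \mathcal N=\mathcal D-12y-12iM\omega,\\
\mathcal C=(\mathcal D-12y)^2-16\lambda^2y+96\lambda a^2\omega^2+144M^2\omega^2 .
\end{gathered}
\tag{2.5}
$$

The quantity $\mathcal C$ is the Teukolsky–Starobinsky constant. We assume $\mathcal C\neq0$, which excludes algebraically special frequencies.

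Appendix A constructs $h_{ab}$ in the outgoing radiation gauge. There it is regular at the future horizon and asymptotically flat at future null infinity.

### C. Detector kinematics

The atom follows a smooth timelike worldline through the future horizon at latitude $\theta_0$. For $a=0$ the worldline is arbitrary. For $a\neq0$ we require the unperturbed worldline to lie on the cone $\theta=\theta_0$. This includes fall from rest at infinity with zero angular momentum at any latitude, and all equatorial plunges.

The perturbed worldline is $z(\tau)+\varepsilon\,\delta z(\tau)$, with $\tau$ its proper time and $\delta z$ smooth. For example, it may be a geodesic of the perturbed metric.

Let $x=\tau_H-\tau$ be the proper time remaining before the horizon is crossed. In the background, $r-r_+$ is $x$ times a smooth positive function, while $v$ and $\tilde\phi$ are smooth. Hence there are constants $u_H,\phi_H$ such that

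$$
u=u_H-\kappa^{-1}\ln(\kappa x)+O(x),\qquad \phi-\Omega_Hu=\phi_H+O(x),
\tag{2.6}
$$

with smooth remainders.

The switching function $\chi(x)$ is real, smooth and compactly supported on $[0,\infty)$, with $\chi(0)\neq0$. To lowest order in the coupling $g$, the probabilities of excitation with absorption and with emission are [1]

$$
P_{\rm abs}=g^2|J_+|^2,\qquad P_{\rm exc}=g^2|J_-|^2,\qquad J_\pm=\int_0^\infty\chi\,\bar\varphi\,e^{\pm i\omega_Ax}\,dx .
\tag{2.7}
$$

We work in linear response. All statements concern the coefficients of $\varepsilon^0$ and $\varepsilon^1$.

## III. Perturbative Framework

### A. Redshift map

Write $S=S_0+\varepsilon\,\delta S$. On the cone, the linearized eikonal equation is $-2\,l^a\partial_a\delta S-h_{ll}=0$, where $h_{ll}=h_{ab}l^al^b$. The frequency $\nu$ is defined at null infinity, so $\delta S$ must vanish there. Therefore

$$
\delta S=\frac12\int_r^\infty h_{ll}\,dr'
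\tag{3.1}
$$

at fixed $(u,\theta,\phi)$. For $a=0$ this holds at every latitude.

Appendix A establishes the following. Let $P(r)$ be the spin $-2$ radial QNM function in outgoing coordinates, normalized so that

$$
P\sim r^3+c_1r^2+c_2r+c_3+c_4r^{-1}+\cdots,\qquad c_1=\frac{i\lambda}{2\omega},\qquad c_2=-\frac{\mathcal N}{8\omega^2}.
\tag{3.2}
$$

Then the mode with strain amplitude $A$ has

$$
h_{ll}=\Lambda\,Q\,P''''\,e^{im\phi-i\omega u}+{\rm c.c.},\qquad Q=\tfrac12\zeta^2T_2-ia\sin\theta\,\zeta\,T_1,\qquad \Lambda=-\frac{16\omega^2A}{\mathcal C}.
\tag{3.3}
$$

Primes on $P$ and $Q$ denote $\partial_r$. Since $Q$ is a quadratic polynomial in $r$, the integral (3.1) can be done exactly.

**Proposition 1.** *Let $B=QP'''-Q'P''+Q''P'$. For every $r>r_+$,*

$$
\delta S=w-\sum_j{\rm Re}\big[\Lambda_jB_j\,e^{im_j\phi-i\omega_ju}\big],\qquad w=\sum_j{\rm Re}\big[W_j(\theta)\,e^{im_j\phi-i\omega_ju}\big],
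\tag{3.4}
$$

*where*

$$
W=\frac{2A}{\mathcal C}\Big\{\big[\mathcal N+8\lambda a\omega\cos\theta+24a^2\omega^2\cos^2\theta\big]T_2+8a\omega\sin\theta\,\big(\lambda+6a\omega\cos\theta\big)T_1\Big\}.
\tag{3.5}
$$

*The function $\Delta\,(\delta S-w)$ extends smoothly across the future horizon.*

*Proof.* Because $Q'''=0$, we have $B'=QP''''$. Equation (3.1) therefore gives (3.4) with $W=\Lambda B(\infty)$.

Write $Q=q_2r^2+q_1r+q_0$, where

$$
q_2=\tfrac12T_2,\qquad q_1=-ia(\cos\theta\,T_2+\sin\theta\,T_1),\qquad q_0=-\tfrac12a^2\cos^2\theta\,T_2-a^2\sin\theta\cos\theta\,T_1 .
$$

The monomials $r^3,r^2,r,1$ in $P$ contribute the constants $6q_0,-2q_1,2q_2,0$ to $B$. The rest of $P$ contributes $O(r^{-2})$. Thus

$$
B(\infty)=6q_0-2c_1q_1+2c_2q_2 .
$$

Substituting (3.2) and multiplying by $\Lambda$ gives (3.5).

At the horizon, the ingoing condition says that $P\,e^{im\phi-i\omega u}$ is $\Delta^2e^{im\tilde\phi-i\omega v}$ times an analytic function of $r$. Each derivative $\partial_r$ at fixed $(u,\phi)$ lowers the power of $\Delta$ by at most one. Since $B$ contains at most three derivatives, $\Delta B\,e^{im\phi-i\omega u}$ is smooth. ∎

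### B. Phase along the worldline

The first-order phase seen by the atom is

$$
S_1=\delta S-l_a\,\delta z^a .
\tag{3.6}
$$

Consider a gauge transformation $h\to h+\mathcal L_\xi g$, with $\xi$ regular at the horizon and $l\cdot\xi\to0$ at null infinity. Since $l$ is affinely geodesic, $h_{ll}\to h_{ll}+2\partial_r(l\cdot\xi)$. Hence $\delta S\to\delta S-l\cdot\xi$. At the same time $\delta z\to\delta z-\xi$, so $S_1$ is gauge invariant.

Let $\tau_0$ be the unperturbed crossing time. By Proposition 1 and the smoothness of $\Delta\,l$,

$$
\nu S=-\sigma\ln[\kappa(\tau_0-\tau)]+\text{smooth}+\varepsilon\nu\left[w+\frac{\mathcal F(\tau)}{\tau_0-\tau}\right],
$$

with $\mathcal F$ real and smooth.

The pole describes the displacement of the event horizon. Indeed, $e^{-\nu S/\sigma}$ is finite to first order and vanishes at

$$
\tau_H=\tau_0-\varepsilon\nu\mathcal F(\tau_0)/\sigma .
$$

This is the point at which the arrival time of the outgoing ray becomes infinite. Measuring $x$ from it absorbs the pole:

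$$
\nu S=-\sigma\ln(\kappa x)+\nu s(x;\varepsilon)+\varepsilon\nu w ,
\tag{3.7}
$$

where $s$ is real and smooth up to $x=0$.

Finally, (2.6) gives $w=\sum_j{\rm Re}\{(\kappa x)^{p_j}[Z_j+O(x)]\}$ with smooth remainders, where

$$
p_j=\frac{i(\omega_j-m_j\Omega_H)}{\kappa},\qquad Z_j=W_j(\theta_0)\,e^{im_j\phi_H-\kappa p_ju_H}.
\tag{3.8}
$$

Note that ${\rm Re}\,p_j=\omega_{I,j}/\kappa>0$. The local geometry and the perturbation of the worldline enter only the smooth function $s$. The non-smooth first-order terms come from $w$ alone.

### C. Interaction probability integrals

**Lemma 2.** *Suppose that*

$$
\chi\bar\varphi=(\kappa x)^{-i\sigma}\Big[F(x;\varepsilon)+\varepsilon\sum_q(\kappa x)^qF_q(x)\Big].
$$

*Here the sum is finite, ${\rm Re}\,q>0$, the functions $F,F_q$ are smooth with compact support in $[0,\infty)$, and $F(0;0)\ne0$. Put $\beta_q=F_q(0)/F(0;0)$. Then, as $\omega_A\to\infty$,*

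$$
\begin{aligned}
\ln\frac{P_{\rm abs}}{P_{\rm exc}}={}&2\pi\sigma-4\varepsilon\sum_q{\rm Im}\!\left[\beta_q\sin\frac{\pi q}{2}\,\frac{\Gamma(1+q-i\sigma)}{\Gamma(1-i\sigma)}\left(\frac{\kappa}{\omega_A}\right)^q\right]\\
&+\frac4{\omega_A}{\rm Re}\!\left[(\sigma+i)\frac{F'(0;\varepsilon)}{F(0;\varepsilon)}\right]+\mathcal R .
\end{aligned}
\tag{3.9}
$$

*The remainder is $\mathcal R=O(\omega_A^{-2})+\varepsilon\,O(\omega_A^{-1-d})$, with $d=\min(1,\min_q{\rm Re}\,q)$.*

*Proof.* For ${\rm Re}\,z>0$ and $F$ smooth with compact support, the standard endpoint expansion [12] is

$$
\int_0^\infty x^{z-1}F\,e^{\pm i\omega_Ax}dx=\Gamma(z)\,e^{\pm i\pi z/2}\,\omega_A^{-z}\left[F(0)\pm\frac{izF'(0)}{\omega_A}+O(\omega_A^{-2})\right].
$$

To obtain it, subtract from $F$ a polynomial times $e^{-x}$ that matches $F$ to high order at $x=0$. Integrate the subtracted part exactly and the remainder by parts.

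Apply the expansion with $z=1-i\sigma$ and with $z=1+q-i\sigma$. Up to a factor whose modulus is the same for both signs,

$$
J_\pm\propto e^{\pm\pi\sigma/2}\left[1\pm\frac{(\sigma+i)F'(0;\varepsilon)}{\omega_AF(0;\varepsilon)}+\varepsilon\sum_q\beta_q\,e^{\pm i\pi q/2}\,\frac{\Gamma(1+q-i\sigma)}{\Gamma(1-i\sigma)}\left(\frac{\kappa}{\omega_A}\right)^q+\cdots\right].
$$

The omitted terms are of the order of $\mathcal R$. Taking $2\,{\rm Re}\ln(J_+/J_-)$ gives (3.9). ∎

## IV. Main Result

### A. Ringdown-modulated detailed balance

Define

$$
G_\sigma(p)=\sin\frac{\pi p}{2}\left[\frac{\Gamma(1+p-i\sigma)}{\Gamma(1-i\sigma)}+\frac{\Gamma(1+p+i\sigma)}{\Gamma(1+i\sigma)}\right].
\tag{4.1}
$$

**Theorem 1.** *Let $0\le a<M$, and take the ringdown, the mode $e^{-i\nu S}$ and the detector of Sec. II. For fixed $\nu>0$, through first order in $\varepsilon$, and as $\omega_A\to\infty$,*

$$
\boxed{\;\ln\frac{P_{\rm abs}}{P_{\rm exc}}=2\pi\sigma-2\varepsilon\nu\sum_j{\rm Re}\!\left[Z_j\,G_\sigma(p_j)\left(\frac{\kappa}{\omega_A}\right)^{p_j}\right]+\frac{4}{\omega_A}\left[\sigma\frac{\chi'}{\chi}-\nu s'\right]_{x=0}+\mathcal R\;}
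\tag{4.2}
$$

*Here $Z_j$ and $p_j$ are given by (3.5) and (3.8), and $\mathcal R$ is as in Lemma 2. The sum is gauge invariant and independent of $\chi$. It depends on the worldline only through $(\theta_0,u_H,\phi_H)$.*

*Proof.* By (3.7),

$$
\chi\bar\varphi=(\kappa x)^{-i\sigma}\chi e^{i\nu s}(1+i\varepsilon\nu w).
$$

This has the form required by Lemma 2, with $F=\chi e^{i\nu s}$. Each mode supplies the two exponents $q=p$ and $q=\bar p$, with

$$
\beta_p=\tfrac i2\nu Z,\qquad \beta_{\bar p}=\tfrac i2\nu\bar Z .
$$

Their contributions to (3.9) are $-2\varepsilon\nu$ times real parts. Conjugating the expression inside the second real part combines the two into $G_\sigma(p)$.

For the $1/\omega_A$ term, use $F'/F=\chi'/\chi+i\nu s'$. Gauge invariance was shown in Sec. III B. ∎

Three consequences follow.

*Arrival time.* Delaying the atom by a Killing time $t$ multiplies $Z_j$ by $e^{-i\omega_jt}$. This gives the damped oscillation of Ref. [5], now with an absolute amplitude and phase.

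*Gap.* The modulation is

$$
\omega_A^{-\omega_I/\kappa}\cos\!\Big[\frac{\omega_R-m\Omega_H}{\kappa}\ln\omega_A+\text{const}\Big]
$$

times a constant. If $\omega_I<\kappa$ and this constant is nonzero, the envelope decays more slowly than the $1/\omega_A$ terms. The modulation is then the leading departure from thermal balance.

*High frequency.* Stirling's formula gives $G_\sigma(p)=\sigma^p[\sin\pi p+O(1/\sigma)]$. To leading order in $1/\sigma$, the sum in (4.2) therefore contributes

$$
-2\varepsilon\nu\sum_j{\rm Re}\big[W_j(\theta_0)\,e^{im_j\phi_{\rm res}-i\omega_ju_{\rm res}}\sin\pi p_j\big],
\tag{4.3}
$$

where

$$
u_{\rm res}=u_H+\kappa^{-1}\ln\frac{\omega_A}{\kappa\sigma},\qquad \phi_{\rm res}=\phi_H+\Omega_Hu_{\rm res}.
$$

The mode frequency seen by the atom is approximately $\sigma/x$, so $u_{\rm res}$ is the retarded time at which it equals the gap. Changing the gap selects which part of the waveform the atom reads.

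### B. The Schwarzschild coefficient

Let $D_A$ be the derivative on the unit sphere and $D^2=D^AD_A$. Let $C_{AB}$ be the Bondi shear, so that $h_{AB}=rC_{AB}+O(1)$.

**Corollary.** *For $a=0$,*

$$
W=\frac{2A\,T_2}{\mathcal D+12iM\omega},\qquad\text{and hence}\qquad\big[D^2(D^2+2)-12M\partial_u\big]w=2D^AD^BC_{AB}.
\tag{4.4}
$$

*In particular, odd-parity ringdown does not contribute to the sum in (4.2).*

*Proof.* For $a=0$ we have $\mathcal N=\mathcal D-12iM\omega$ and $\mathcal C=\mathcal N(\mathcal D+12iM\omega)$. This gives $W$.

The function $T_2e^{im\phi}$ is a scalar harmonic of degree $\ell$, on which $D^2(D^2+2)=\mathcal D$. Also

$$
D^AD^BC_{AB}=\sum_j{\rm Re}\big[A_jT_2^{(j)}e^{im_j\phi-i\omega_ju}\big].
$$

The differential equation follows.

The double divergence of an odd-parity shear vanishes. The operator in (4.4) is invertible on decaying modes, because ${\rm Re}(\mathcal D+12iM\omega)=\mathcal D+12M\omega_I>0$. Hence $w=0$ for odd parity. ∎

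As an example, take the mode studied in Ref. [5], with $h_+=r^{-1}\sin^2\theta\,{\rm Re}(\mathcal Ae^{-i\omega u})$ and $h_\times=0$. Since $L_1L_2\sin^2\theta=4(3\cos^2\theta-1)$,

$$
w=\frac23\,(3\cos^2\theta-1)\,{\rm Re}\frac{\mathcal A\,e^{-i\omega u}}{2+iM\omega}.
\tag{4.5}
$$

The delay is largest on the axis, where the strain itself vanishes.

For the fundamental mode, $M\omega=0.37367-0.08896i$ [13], so $p\simeq0.356+1.495i$. The envelope falls as $\omega_A^{-0.356}$, and the oscillation repeats when the gap is multiplied by about 67.

An adiabatic treatment that keeps only $\partial_uw$ replaces $\sin\pi p$ by $\pi p$ in (4.3). Here $|\sin\pi p|\simeq54.7$ and $\pi|p|\simeq4.83$, so that treatment is too small by a factor of about 11.

### C. Beyond geometric optics

At high frequency the emission probability is exponentially small. It is therefore not obvious that a phase-only model describes it correctly. For Schwarzschild we can settle this point.

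Let $\varphi_0=e^{-i\nu u}\psi(r)/r$ be the spherically symmetric solution of $\Box\varphi_0=0$ with $\psi$ analytic at $r=2M$ and $\psi(2M)=1$. This is the "out" mode. It has no ingoing part at the horizon, and it includes scattering by the potential barrier.

Define the perturbed out mode by solving the massless wave equation to first order in $\varepsilon$, subject to two conditions. Its radiation field at future null infinity is unchanged, and it still has no ingoing part at the horizon.

**Theorem 2.** *Let $a=0$, and let every $\omega_j$ have nonzero real part. Use the perturbed out mode in (2.7). For each sufficiently large $\nu$, through first order in $\varepsilon$, and as $\omega_A\to\infty$,*

$$
\ln\frac{P_{\rm abs}}{P_{\rm exc}}=\frac{2\pi\nu}{\kappa}-2\varepsilon\nu\sum_j{\rm Re}\!\left[\big(Z_j\sin\pi p_j+e_j(\nu)\big)\left(\frac{\nu}{\omega_A}\right)^{p_j}\right]+O(\omega_A^{-1}).
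\tag{4.6}
$$

*The quantities $e_j(\nu)$ are independent of $\omega_A$ and $\chi$, and $e_j(\nu)=O(1/\nu)$ as $\nu\to\infty$.*

The proof is in Appendix B. Thus amplitude transport and backscattering leave the gap exponents unchanged, and they alter the coefficients only at subleading order in $1/\nu$.

### D. Static limit and other checks

The modulation vanishes for $\varepsilon\to0$ and for $u_H\to\infty$. Also $G_\sigma(0)=0$, as it must, since a constant delay is only a phase.

For $\varepsilon=0$, radial Schwarzschild infall with energy $E$ has $s'(0)=-2E$. With the envelope $\chi=e^{-\alpha x}$, the third term of (4.2) is $(8E\nu-4\sigma\alpha)/\omega_A$. This agrees with Eq. (IV.11) of Ref. [3].

For $a=0$ and small $|p|$, (4.3) becomes $2\pi\sigma\varepsilon\,\partial_uw$. To leading order this is the shift given by the instantaneous temperature of Ref. [14].

Equation (4.4) has two further formal checks. At $M=0$ it has the form of the linearized light-cone cut equation [10]. If instead the cuts $u=\text{const}+\varepsilon w$ are shear-free, then $C_{AB}$ is the trace-free part of $2D_AD_Bw$. Equation (4.4) then becomes

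$$
12M\partial_uw=-D^2(D^2+2)w,
$$

which is the linearized Robinson–Trautman equation [15].

## V. Regime of Validity and Operational Status

### A. Approximations

The gap is taken large at fixed $\nu$, $M$, $a$ and $\chi$. The remainders are not claimed to be uniform in $\nu$ or in the extremal limit. No condition is placed on $|\omega|$ times the transit duration.

Linear response requires the first-order terms to be small. In particular, one needs $\varepsilon\nu|ZG_\sigma(p)|(\kappa/\omega_A)^{\omega_I/\kappa}\ll1$.

The perturbation is a finite QNM sum, so power-law tails are not included. For $a\ne0$ the result is established within the eikonal model and for worldlines on a cone. We have not proved a Kerr version of Theorem 2.

### B. Relation to the calibrated cavity response

Reference [5] fixes the integration constant of the eikonal by setting its perturbation to zero at the horizon. It obtains an expression ${\rm Re}[\mathcal C_{20}(r)e^{-i\omega v}]$ with $\mathcal C_{20}$ regular. Near the hole, any such expression equals $l\cdot\xi$ for a regular vector $\xi\propto n$. By itself it can therefore be changed at will by a gauge transformation.

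In (3.7), a term of this type enters only $s$, and hence only terms of order $1/\omega_A$ or smaller. The leading effect $w$ is absent from Ref. [5]. It appears when the phase is normalized at infinity, where $\nu$ is defined.

Our window also differs from the short transit at finite altitude considered there. The Boltzmann factor comes from the endpoint $x=0$. For a nonnegative window that shrinks to a point outside the horizon, $|J_+/J_-|\to1$, and there is no thermal baseline.

Proposition 1 still gives the ringdown response of a window supported outside the horizon. Expanding (2.7) yields

$$
\delta\ln\frac{P_{\rm abs}}{P_{\rm exc}}=-2\varepsilon\nu\,{\rm Im}\big(\langle S_1\rangle_+-\langle S_1\rangle_-\big),\qquad
\langle S_1\rangle_\pm=\frac{\int\chi\,S_1\,e^{i\nu S_0\mp i\omega_A\tau}d\tau}{\int\chi\,e^{i\nu S_0\mp i\omega_A\tau}d\tau},
\tag{5.1}
$$

provided the denominators are nonzero. Here $S_1$ is given by (3.4) and (3.6). This formula is gauge invariant and holds for any gap and any window duration.

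## VI. Conclusion

The first-order effect of ringdown on the detailed balance of an infalling atom separates into two parts. The geometry near the worldline contributes at order $1/\omega_A$. The propagation of the mode to infinity contributes a term of order $\omega_A^{-\omega_I/\kappa}$, which is log-periodic in the gap and dominates when $\omega_I<\kappa$.

Equations (3.5) and (4.2) give this term in closed form for subextremal Kerr black holes. Its only dynamical input is the gravitational waveform, so no radial equation has to be solved once the waveform is known. For Schwarzschild the same law holds at high frequency for the full scalar wave equation. Extending that proof to Kerr, and including tails and second-order ringdown, remain open.

## Appendix A: Metric reconstruction

We use the following result [6], in the form given in Eq. (32) of Ref. [7]. If $\Psi$ solves the vacuum Teukolsky equation of spin $+2$, then

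$$
\begin{aligned}
h_{ab}=\zeta^4\Big\{&n_an_b(\partial_{\bar m}-3\alpha-\bar\beta+5\pi)(\partial_{\bar m}-4\alpha+\pi)+\bar m_a\bar m_b(\partial_n+5\mu-3\gamma+\bar\gamma)(\partial_n+\mu-4\gamma)\\
&-n_{(a}\bar m_{b)}\big[(\partial_{\bar m}-3\alpha+\bar\beta+5\pi+\bar\tau)(\partial_n+\mu-4\gamma)\\
&\qquad\qquad+(\partial_n+5\mu-\bar\mu-3\gamma-\bar\gamma)(\partial_{\bar m}-4\alpha+\pi)\big]\Big\}\Psi+{\rm c.c.}
\end{aligned}
\tag{A.1}
$$

solves the linearized vacuum equations. It is traceless and satisfies $h_{ab}n^b=0$. Its overall sign depends on the signature and is absorbed in $\Psi$.

In this appendix, $\partial_n$ and $\partial_{\bar m}$ are tetrad derivatives, and $\alpha,\beta,\gamma,\mu,\pi,\tau$ are the Kinnersley spin coefficients of Ref. [7]. We need

$$
\pi=\frac{ia\sin\theta}{\sqrt2\,\zeta^2},\qquad \bar\beta=\frac{\cot\theta}{2\sqrt2\,\zeta},\qquad \alpha=\pi-\bar\beta ,
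$$

and the fact that all the coefficients are $O(1/r)$.

**Radial functions.** Put $K=\omega r^2+K_0$, with $K_0=a^2\omega-am$. In outgoing coordinates the radial Teukolsky equation of spin $s$ is

$$
\Delta R_s''+[(s+1)\Delta'+2iK]R_s'+[2i(2s+1)\omega r-\lambda+s+2]R_s=0 .
\tag{A.2}
$$

Differentiating the $s=-2$ equation four times gives the $s=+2$ equation for $R_{-2}''''$. This is the Teukolsky–Starobinsky identity [8]. With $P=R_{-2}$, we take

$$
\Psi=\Lambda\,P''''\,T_0\,e^{im\phi-i\omega u}.
\tag{A.3}
$$

The ingoing condition is that $P$ equals $\Delta^2\exp(-2i\int K\,dr/\Delta)$ times a function analytic at $r_+$. It makes $\Delta^2\Psi$ regular at the future horizon. This is the component of $\Psi$ in the regular tetrad. Since (A.1) is covariant under tetrad rescalings, $h_{ab}$ is regular there as well.

At infinity, $P$ has the asymptotic series $\sum_nc_nr^{3-n}$, with $c_0=1$, which may be differentiated term by term. Equation (A.2) gives

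$$
2i\omega n\,c_n=[(4-n)(1-n)-\lambda]c_{n-1}+(5-n)[2iK_0-2M(3-n)]c_{n-2}+a^2(6-n)(5-n)c_{n-3}.
$$

The cases $n=1,2$ give (3.2). The cases $n=3,4$ give

$$
6(2i\omega)^3c_3=-(\lambda+2)\mathcal N+16\lambda y-48a^2\omega^2,\qquad 24(2i\omega)^4c_4=\mathcal C .
$$

Therefore $P''''=\mathcal C/(16\omega^4r^5)+O(r^{-6})$.

**Strain.** It follows from (A.1) that $h_{ll}=O(r^{-3})$, $h_{lm}=O(r^{-2})$, and

$$
h_{mm}=r^4\partial_u^2\Psi+O(r^{-2})=-\frac{\Lambda\,\mathcal C}{16\omega^2r}\,T_0\,e^{im\phi-i\omega u}+O(r^{-2}).
$$

The perturbation is thus asymptotically flat, and transverse and traceless at leading order. Comparison with (2.4) gives $\Lambda=-16\omega^2A/\mathcal C$.

**Null component.** Acting on a mode,

$$
\partial_{\bar m}-4\alpha+\pi=\frac{1}{\sqrt2\,\zeta}\,\zeta^3L_2\,\zeta^{-3},\qquad \partial_{\bar m}-3\alpha-\bar\beta+5\pi=\frac1{\sqrt2\,\zeta}\,\zeta^{-2}L_1\,\zeta^2 .
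$$

Use $\partial_\theta\zeta=ia\sin\theta$ and $L_1(\sin\theta\,\Psi)=\sin\theta\,L_2\Psi$. Then

$$
h_{ll}=\tfrac12\zeta L_1\big[\zeta^4L_2(\zeta^{-3}\Psi)\big]+{\rm c.c.}=\big(\tfrac12\zeta^2L_1L_2-ia\sin\theta\,\zeta L_2\big)\Psi+{\rm c.c.},
$$

which is (3.3).

## Appendix B: Proof of Theorem 2

Set $a=0$, $f=1-2M/r$, $f'=df/dr$ and $\partial_*=f\partial_r$. By linearity it suffices to treat one complex term $\hat h_{ab}\propto e^{-i\omega u}$ of (A.1). Its conjugate is treated in the same way, with $\omega\to-\bar\omega$ and $p\to\bar p$. Order estimates refer to $\nu\to\infty$.

### 1. Sideband equation

Since $\hat h$ is traceless, the first-order field obeys

$$
\Box\varphi_1=\nabla_a(\hat h^{ab}\nabla_b\varphi_0).
$$

Let $N=2n/f=f^{-1}(2\partial_u-\partial_*)$, which is regular at the horizon. We have $\hat h_{ab}N^b=0$, and $\varphi_0$ is spherically symmetric. Hence $\hat h^{ab}\nabla_b\varphi_0=(N\varphi_0)V^a$, where $V^a$ is $\tfrac14f^2\hat h_{ll}N^a$ plus a vector tangent to the spheres.

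With $Y=T_2e^{im\phi}$, rotational covariance gives

$$
\hat h_{ll}=\rho(r)\,Ye^{-i\omega u},\qquad \nabla_aV^a=\eta(r)\,Ye^{-i\omega u}.
$$

Both $\rho$ and $\eta$ are $O(r^{-3})$ by Appendix A. Define $\mathcal B(r)=\Lambda B/T_2$. Proposition 1 gives

$$
\partial_*\mathcal B=f\rho,\qquad \mathcal B(\infty)\,Y=We^{im\phi}.
$$

Write $\varphi_1=X(r)Ye^{-iku}/r$, with $k=\nu+\omega$. Then

$$
(\partial_*^2+2ik\partial_*)X=U_\ell X+\mathcal J,\qquad U_\ell=f\left[\frac{\ell(\ell+1)}{r^2}+\frac{2M}{r^3}\right],
\tag{B.1}
$$

$$
\mathcal J=r\big[\tfrac14f\rho\,(2i\nu+\partial_*-f')-\eta\big](2i\nu+\partial_*)\frac{\psi}{r}.
\tag{B.2}
$$

The function $\psi$ solves (B.1) with $\ell=0$, $k=\nu$ and $\mathcal J=0$. In particular,

$$
(2i\nu+\partial_*)^2\psi=-4\nu^2\psi+2i\nu\,\partial_*\psi+U_0\psi .
\tag{B.3}
$$

The boundary conditions are $X(\infty)=0$ and the absence of the homogeneous solution that behaves as $e^{-2ikr_*}$ at the horizon.

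### 2. Near the horizon

The function $R=e^{2\kappa r_*}$ is an analytic coordinate near $r=2M$, and $e^{-i\omega v}=e^{-i\omega u}R^{-p}$. Fix a small $R_1>0$. Let $\mathbb A$ be the Banach algebra of series $\sum a_nR^n$ with norm $\sum|a_n|R_1^n$. Horizon regularity gives

$$
U_\ell\in R\,\mathbb A,\qquad f\rho,\ \mathcal B\in R^{-1-p}\mathbb A,\qquad \eta\in R^{-p}\mathbb A .
$$

The operator on the left of (B.1) multiplies $R^c$ by $4\kappa c(\kappa c+ik)$. Denote its inverse by $\mathcal G$.

On $R\,\mathbb A$, both $\mathcal G$ and $\partial_*\mathcal G$ have norm $O(1/\nu)$. A Neumann series therefore solves $X_H=1+\mathcal G(U_\ell X_H)$. This gives the analytic homogeneous solution, with

$$
X_H=1+O(1/\nu),\qquad \partial_*X_H=O(1/\nu).
$$

The same estimates hold for $\psi$. By (B.2) and (B.3), $\mathcal J=-\nu^2f\rho+O(\nu)$ in $R^{-1-p}\mathbb A$.

On $R^{-1-p}\mathbb A$ the exponents are $c=n-1-p$, with $n\geq0$. They are bounded away from zero because ${\rm Im}\,p\ne0$. Also $\kappa c+ik=\kappa(n-1)+i\nu$. Hence $\mathcal G$ and $\partial_*\mathcal G$ again have norm $O(1/\nu)$.

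The operator $\mathcal G-(2i\nu\partial_*)^{-1}$ multiplies $R^c$ by

$$
-\frac{n-1}{4i\nu\,c\,[\kappa(n-1)+i\nu]},
$$

which is $O(\nu^{-2})$ uniformly in $n$. A second Neumann series solves $X_F=\mathcal G(\mathcal J+U_\ell X_F)$, and these bounds give

$$
X_F=\frac{i\nu}{2}\mathcal B+O(1),\qquad \partial_*X_F=O(\nu).
\tag{B.4}
$$

The leading coefficient of $X_F$ can be found exactly. Since $f'(2M)=2\kappa$, the $n=0$ coefficient of $\mathcal J$ is $i\nu(i\nu-\kappa)$ times that of $f\rho$. The factor $i\nu-\kappa$ cancels against $\mathcal G$. Thus the $n=0$ coefficient of $X_F$ equals that of $\tfrac{i\nu}2\mathcal B$.

### 3. Continuation to infinity

Let $r_{*1}$ be the point where $R=R_1$. For $r_*\ge r_{*1}$, Eq. (B.1) is equivalent to

$$
X(r_*)=X(r_{*1})+\mathcal K(r_*-r_{*1})\,\partial_*X(r_{*1})+\int_{r_{*1}}^{r_*}\mathcal K(r_*-t)\,(U_\ell X+\mathcal J)(t)\,dt ,
\tag{B.5}
$$

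where $\mathcal K(t)=(1-e^{-2ikt})/(2ik)$.

Since ${\rm Im}\,k\le0$, we have $|\mathcal K|\le1/|k|$ and $|\mathcal K'|\le1$. The potential $U_\ell$ is integrable. Gronwall's inequality therefore gives, uniformly in this region,

$$
\psi=1+O(1/\nu),\qquad \partial_*\psi=O(1),\qquad X_H=1+O(1/\nu).
$$

It follows that $\mathcal J=-\nu^2f\rho+O(\nu r^{-3})$, and then that $X_F=O(\nu)$.

For the sideband, ${\rm Im}\,k=-\omega_I<0$, so $\mathcal K(t)\to1/(2ik)$ as $t\to\infty$. Dominated convergence in (B.5), together with (B.4), gives

$$
X_F(\infty)=\frac{i\nu}2\left[\mathcal B(r_{*1})+\int_{r_{*1}}^\infty f\rho\,dr_*\right]+O(1)=\frac{i\nu}{2}\mathcal B(\infty)+O(1).
$$

The unique solution satisfying both boundary conditions is therefore

$$
X=X_F-\frac{X_F(\infty)}{X_H(\infty)}X_H=X_F+\left[-\frac{i\nu}2\mathcal B(\infty)+O(1)\right]X_H .
\tag{B.6}
$$

### 4. Detector response

Along the worldline, $\varphi_0$ is $(\kappa x)^{i\sigma}$ times a smooth function that is nonzero at $x=0$.

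The contributions of $X_F$ and of $\delta z^a\nabla_a\varphi_0$ are $(\kappa x)^{i\sigma-1}$ times smooth functions. By the exact coefficient found in step 2, their total pole is the eikonal pole of Sec. III B. The same shift of $\tau_H$ absorbs it.

By (B.6), the $X_H$ term is $(\kappa x)^{i\sigma+p}$ times a smooth function. Its coefficient relative to $\varphi_0$ at $x=0$ is $-\tfrac i2\nu Z+O(1)$. The conjugate perturbation gives the exponent $\bar p$, with coefficient $-\tfrac i2\nu\bar Z+O(1)$.

Lemma 2 therefore applies to $\chi\bar\varphi$, with

$$
\beta_p=\tfrac i2\nu Z+O(1),\qquad \beta_{\bar p}=\tfrac i2\nu\bar Z+O(1).
$$

These coefficients do not depend on $\chi$ or $\omega_A$. Finally,

$$
\frac{\Gamma(1+p\mp i\sigma)}{\Gamma(1\mp i\sigma)}=\sigma^pe^{\mp i\pi p/2}\,[1+O(1/\sigma)],
$$

and $\kappa\sigma=\nu$. Substitution in (3.9) gives (4.6). ∎
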